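\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Real analyticity for random parabolic dynamics]{Real analyticity for random parabolic dynamics and the threshold $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the almost sure Hausdorff dimension of Julia sets of i.i.d.\ compositions of maps with a common parabolic fixed point. For parabolic rational maps whose Julia set has dimension $\delta<1$, and for non-degenerate perturbations, we show that it is real analytic near zero noise if and only if $\delta<3/4$.

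Below this threshold the dimension is exactly the critical exponent of the expected Poincar\'e series. Above it, noise of size $r$ separates the two by an amount of order $r^{(4\delta-2)/(4\delta-3)}$. The same holds for a family of transcendental meromorphic functions. The mechanism is the Harris criterion for disordered pinning models.
\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff dimension of the Julia set is real analytic on every holomorphic family of hyperbolic rational maps. This theorem of Ruelle \cite{Ru} has been extended in two directions that concern us here. The first adds randomness. Rugh \cite{Rug} treated random conformal repellers, and Mayer, Urba\'nski and Zdunik \cite{MUZ} random hyperbolic entire and meromorphic functions; see also \cite{MSU}. The second gives up hyperbolicity. Analyticity holds in families with a persistent parabolic point \cite{AU,Mu}, where one can pass to a uniformly contracting induced system \cite{MU}.

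In this paper we do both at once. The transfer operators then lose the uniform convergence used in \cite{Rug,MUZ}. Inducing does not restore it, because different induced branches use different numbers of the random maps. It turns out that analyticity may hold or fail, and that the value of the dimension decides which. Here is a special case.

\begin{thm}\label{A}
Let $f_b(z)=z-b-1/z$, or let $f_b(z)=\cot(1/z)-b$. Fix $a_0>0$ and put $b_n=a+r\xi_n$, where the $\xi_n$ are i.i.d.\ and uniform in the unit disk. For $(a,r)\in\C\times\R$ near $(a_0,0)$, the Julia set of $(f_{b_n}\circ\dots\circ f_{b_1})_{n\ge1}$ has an almost sure Hausdorff dimension $h(a,r)$.

The function $h$ is real analytic near $(a_0,0)$ if and only if
$$\HD(J(f_{a_0}))<3/4 .$$
This condition holds for all large $a_0$ and fails for all small $a_0$. Moreover, there is a compact interval in $(0,\infty)$ on which, for every small $r>0$, the function $a\mapsto h(a,r)$ is not real analytic.
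\end{thm}

In the variable $1/z$ the second family consists of the meromorphic functions $\tan z/(1-b\tan z)$. In both families the deterministic dimension is real analytic on all of $(0,\infty)$, so the threshold is invisible without noise.

To state the general result, let $(f_\la)$ be a holomorphic family of rational maps of degree at least two, with $\la$ near $a_0\in\C^d$. Suppose that each $f_\la$ fixes $\infty$ with multiplier $1$. Let $\xi_1,\xi_2,\dots$ be i.i.d., bounded and centered random vectors in $\C^d$, and put
$$\la_n=a+r\xi_n,\qquad F_n=f_{\la_n}\circ\dots\circ f_{\la_1},\qquad \delta(a)=\HD(J(f_a)).$$
Fix a finite point $z_*\in J(f_{a_0})$. The \emph{annealed dimension} is
\begin{equation}\label{ann}
\bar h(a,r)=\inf\Big\{t>0:\ \sum_{n\ge1}\E\sum_{F_n(z)=z_*}\|F_n'(z)\|^{-t}<\infty\Big\},
\end{equation}
where the derivative is taken in the spherical metric. We call the noise \emph{effective} at $a_0$ if the real random variable $D\delta(a_0)\xi_1$ is not almost surely zero.

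\begin{thm}\label{B}
Suppose that $J(f_{a_0})$ is a Cantor set without critical points. Near $(a_0,0)$, the Julia set of $(F_n)$ has an almost sure dimension $h(a,r)$, the function $\bar h$ is real analytic, and $h\le\bar h$ with equality for $r=0$. Write $\delta=\delta(a_0)$.
\begin{enumerate}
\item[(a)] If $\delta<3/4$, then $h=\bar h$ in a neighborhood of $(a_0,0)$.
\item[(b)] If $3/4<\delta<1$ and the noise is effective at $a_0$, then
$$\bar h(a_0,r)-h(a_0,r)\asymp r^{\frac{4\delta-2}{4\delta-3}}\qquad\text{as } r\searrow0 .$$
\item[(c)] If $\delta\ge1$ and the noise is effective at $a_0$, then this difference is $r^{2+o(1)}$.
\end{enumerate}
\end{thm}

A Julia set of dimension less than one is a Cantor set, so in that range the question of analyticity near zero noise has a complete answer.

\begin{cor}\label{Cor}
Suppose that $J(f_{a_0})$ contains no critical point, that $\delta(a_0)<1$, that $\delta$ is not constant near $a_0$, and that $\xi_1$ is not supported in a real hyperplane. If $\delta(a_0)<3/4$, then $h$ is real analytic near $(a_0,0)$. Otherwise $h$ is not $C^\infty$ in any neighborhood of $(a_0,0)$.
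\end{cor}

The number $3/4$ arises as follows. An orbit near the parabolic point hardly feels the noise. It can stay there for $\ell$ steps at a cost of order $\ell^{-2t}$ in the Poincar\'e series, and so it can wait for favorable maps. This is the situation of a polymer pinned to a line of random charges, with loop exponent $1+\alpha=2t$. The criterion of Harris \cite{Ha} predicts that weak disorder leaves the critical point at its annealed value for $\alpha<1/2$ and shifts it for $\alpha>1/2$.

For the pinning model the first statement is due to Alexander \cite{Al}, see also Toninelli \cite{To1}. The second is due to Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT}, and the sharp order of the shift to Alexander and Zygouras \cite{AZ}. Our strategy comes from this literature. It uses second moments, selection of good blocks \cite{BG}, fractional moments with a change of measure \cite{DGLT}, and coarse graining \cite{To2}. The deterministic link between neutral fixed points and phase transitions is classical \cite{PS}. Analyticity of $\bar h$ is obtained with the mirror extension of \cite{Rug,MUZ}.

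The pinning theorems themselves do not apply. A derivative is not a product of independent charges, it depends on the noise inside the loops, and its expectation does not define a renewal process. We replace these properties by a bound on the influence of each parameter (Lemma \ref{infl}) and prove the probabilistic estimates from that bound.

Theorems \ref{A} and \ref{B} follow from Theorem \ref{main}, which concerns iterated function systems. We do not decide whether $h$ is analytic when $\delta>1$, and we do not treat connected Julia sets.

\section{General setting}

Let $\Lambda\subset\C^d$ be a ball centered at $a_0$. Let $U$ be a simply connected domain with
$$\{\Re z>R\}\subset U\subset\{\Re z>-R\}$$
for some $R>0$. Let $I$ be a non-empty finite or countable set with $0\notin I$.

\begin{dfn}\label{sys}
A \emph{parabolic system} is a family of univalent maps $\phi_{i,\la}:U\to U$, $i\in I\cup\{0\}$, holomorphic in $(\la,z)\in\Lambda\times U$, such that the following holds uniformly in $\la$.
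\begin{enumerate}
\item[(P1)] For each $\la$ the sets $\phi_{i,\la}(U)$ are pairwise disjoint. Those with $i\in I$ lie in a fixed compact set $K\subset U$.
\item[(P2)] On $\{\Re z>R\}$ we have $\phi_{0,\la}(z)=z+b(\la)+O(1/z)$, where $b$ is bounded and holomorphic and $\inf\Re b>0$.
\item[(P3)] For $i\in I$ and $z\in U$ we have $|\phi_{i,\la}'(z)|\asymp\beta_i(1+|z|)^{-2}$, where $\sum_i\beta_i^t<\infty$ for all $t>1/2$.
\end{enumerate}
\end{dfn}

Fix $z_*\in K$ and a smaller concentric ball $B\Subset\Lambda$. We consider sequences $\om=(\la_n)_{n\ge1}$ in $B$ and denote the shift by $\theta$. Constants $c,C>0$, and those implied by $\asymp$, may change from line to line. They never depend on $\om$.

A \emph{loop} is a string $e=i0^{\ell-1}$ with $i\in I$ and $\ell\ge1$. A \emph{word} $\tau$ is a finite, possibly empty, concatenation of loops. We write $\#\tau$ for its number of loops and $|\tau|$ for its number of letters. If the letters are $i_1,\dots,i_n$, put
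$$\phi_\tau^\om=\phi_{i_1,\la_1}\circ\dots\circ\phi_{i_n,\la_n},\qquad w_\tau(\om)=|(\phi^\om_\tau)'(z_*)| .$$
Every $\phi_e^\om$ maps $U$ into $K$. It therefore contracts the hyperbolic metric of $U$ by a fixed factor $\vartheta<1$. Together with Koebe's theorem this gives
\begin{equation}\label{qm}
w_{\sigma\tau}(\om)\asymp w_\sigma(\om)\,w_\tau(\theta^{|\sigma|}\om),\qquad
\operatorname{diam}\phi^\om_\tau(K)\le Cw_\tau(\om)\le C\vartheta^{\#\tau}.
\end{equation}
The \emph{limit set} $X_\om$ consists of the points $\lim_m\phi^\om_{e_1\dots e_m}(z_*)$, where $(e_m)$ runs over all sequences of loops.

Now let $\la_n=a+r\xi_n$ as in the Introduction, with $(a,r)$ close to $(a_0,0)$. By Frostman's lemma for Souslin sets \cite[Appendix B]{BP}, $\HD(X_\om)>t$ if and only if some probability measure on sequences of loops projects to a measure of finite $s$-energy for some $s>t$. This describes a Souslin set of $\om$, so $\HD(X_\om)$ is measurable. Since $X_\om$ contains a conformal copy of $X_{\theta\om}$, ergodicity shows that $\HD(X_\om)$ is almost surely a constant $h(a,r)$. Put
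$$\delta(a)=h(a,0),\qquad \bar h(a,r)=\inf\Big\{t>0:\sum_\tau\E w_\tau^t<\infty\Big\}.$$
Covering $X_\om$ by the sets $\phi_\tau^\om(K)$ with $\#\tau=m$ shows that $h\le\bar h$.

\begin{thm}\label{main}
For every parabolic system, $\bar h$ is real analytic near $(a_0,0)$, $h=\bar h$ for $r=0$, and the statements {\rm(a), (b), (c)} of Theorem \ref{B} hold.
\end{thm}

The proof takes up Sections \ref{S3} to \ref{S7}.

\section{Distortion and influence}\label{S3}

\begin{lem}\label{orb}
Let $z$ lie in a fixed compact subset of $U$, let $\mu,\mu_1,\mu_2,\ldots\in B$, and put $z_s=\phi_{0,\mu_s}\circ\dots\circ\phi_{0,\mu_1}(z)$. Then
$$1+|z_s|\asymp\operatorname{dist}(z_s,\partial U)\asymp1+s,\qquad |dz_s/dz|\asymp1,$$
and at the point $z_s$ we have
$$|\partial_\mu\phi_{0,\mu}|\le C,\qquad|\partial_\mu\log\phi'_{0,\mu}|\le \frac C{(1+s)^2},\qquad|\partial_z\log\phi'_{0,\mu}|\le \frac C{(1+s)^3}.$$
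\end{lem}

\begin{proof}
If $z$ is a fixed large positive number, (P2) gives $\Re z_s\asymp|z_s|\asymp1+s$. Any other orbit stays at bounded distance from this one in the hyperbolic metric of $U$, and hence in that of $\{\Re z>-R\}$. The first fact keeps $z_s$ in a compact subset of $U$ for bounded $s$, where all estimates are clear. The second gives $\Re z_s\asymp|z_s|\asymp s$ for large $s$.

For such $s$, apply Cauchy's estimates to the remainder in (P2), in $\mu$ and on a disk of radius comparable to $s$. This gives the last three bounds, and also $\phi_{0,\mu}'(z_s)=1+O(s^{-2})$. Hence $|dz_s/dz|\asymp1$.
\end{proof}

Combined with (P3), the lemma yields
\begin{equation}\label{loop}
w_e(\om)\asymp\beta_i\,\ell^{-2}\qquad\text{for } e=i0^{\ell-1}.
\end{equation}
Suppose that the $n$-th letter of $\tau$ is the $j$-th letter of a loop of length $\ell$. We define its \emph{influence} by
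$$\iota_n(\tau)=\iota(\ell,j)=\mathbf 1_{\{j=1\}}+\frac1\ell+\frac1{(\ell-j+1)^2},$$
and we put $\iota_n(\tau)=0$ for $n>|\tau|$. The influences in one loop add up to at most $4$, however long the loop is.

\begin{lem}\label{infl}
The first and second derivatives of $\log w_\tau$ with respect to $\la_n\in B$ are bounded by $C\iota_n(\tau)$.
\end{lem}

\begin{proof}
Write $\tau=\sigma e\sigma'$, where the loop $e=i0^{\ell-1}$ contains the $n$-th letter in position $j$. Let $z_0=\phi_{\sigma'}(z_*)\in K$, let $z_1,\dots,z_{\ell-1}$ be its successive images under the maps $\phi_0$ of this loop, and let $y=\phi_i(z_{\ell-1})\in K$. Up to a term independent of $\la_n$,
$$\log w_\tau=\log|\phi_\sigma'(y)|+\log|\phi_i'(z_{\ell-1})|+\sum_{s=0}^{\ell-2}\log|\phi_0'(z_s)| .$$
Let $\partial$ denote differentiation in $\la_n$. By Koebe's theorem the first term has derivative $O(|\partial y|)$.

If $j=1$, only the first two terms vary. We have $|\partial y|\le C$ because $K$ is bounded. The second term is pluriharmonic with bounded oscillation on $\Lambda$ by (P3), so its derivative is bounded on $B$.

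If $j\ge2$, then $\partial z_s=0$ for $s\le\ell-j$, and $|\partial z_s|\le C$ for larger $s$ by Lemma \ref{orb}. The same lemma shows that the sum has derivative $O((\ell-j+1)^{-2})$. Since $|\phi_i''/\phi_i'|\le4/\operatorname{dist}(\cdot,\partial U)$, the second term has derivative $O(1/\ell)$. Finally $|\partial y|\le C\ell^{-2}$.

The argument applies equally to a slightly larger ball. The bound on second derivatives then follows from pluriharmonicity.
\end{proof}

From now on $t$ stays bounded. The next lemma controls the correlation of two weights by the overlap of their influences.

\begin{lem}\label{cov}
For all words $\tau,\tau'$,
$$\E(w_\tau^tw_{\tau'}^t)\le\E w_\tau^t\;\E w_{\tau'}^t\;\exp\Big(Cr^2\sum_n\iota_n(\tau)\iota_n(\tau')\Big).$$
\end{lem}

\begin{proof}
Let $M_n=\E(w_\tau^t\mid\xi_1,\dots,\xi_n)$ and define $M_n'$ in the same way from $\tau'$. Given $\xi_1,\dots,\xi_{n-1}$, the variable $M_n/M_{n-1}-1$ has mean zero. By Lemma \ref{infl} it is bounded by $C|r|\iota_n(\tau)$. Hence
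$$\E(M_nM_n'\mid\xi_1,\dots,\xi_{n-1})\le M_{n-1}M_{n-1}'\big(1+Cr^2\iota_n(\tau)\iota_n(\tau')\big),$$
and it suffices to iterate.
\end{proof}

\section{Annealed pressure and mirror extension}\label{S4}

For the moment let the $\la_n$ be i.i.d.\ with an arbitrary law on $B$. For $t>1/2$ put
$$\bar w_\tau=\E w_\tau^t,\qquad S_m=\sum_{\#\tau=m}\bar w_\tau .$$
By \eqref{qm} and independence, $\bar w_{\sigma\tau}\asymp\bar w_\sigma\bar w_\tau$. Fekete's lemma, applied in both directions, gives a number $P(t)$ with
\begin{equation}\label{Sm}
S_m\asymp e^{mP(t)},\qquad m\ge0,
\end{equation}
uniformly in the law. The function $P$ is convex, and $P(t+s)\le P(t)+s\log\vartheta$ for $s>0$. By \eqref{loop}, $P(t)\to+\infty$ as $t\searrow1/2$. Thus $P$ has a unique zero, which lies in a compact subinterval of $(1/2,\infty)$ independent of the law. We keep $t$ in such an interval.

For the law of $a+r\xi_1$ we write $P(t,a,r)$. Its zero is $\bar h(a,r)$, and \eqref{Sm} shows that $P$ is jointly continuous.

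\begin{prop}\label{anal}
The functions $P(t,a,r)$ and $\bar h(a,r)$ are real analytic.
\end{prop}

\begin{proof}
Take a simply connected domain $D$ with $K\subset D\Subset U$. A star will denote the complex conjugate of a set. Let $\mathcal A$ be the Banach space of bounded holomorphic functions on $D\times D^*$. For complex $(t,a,a',r)$ put $\om=(a+r\xi_n)$ and $\om'=(\overline{a'}+\bar r\xi_n)$, and define
\begin{gather*}
\Phi_e(z,z')=\log(\phi_e^\om)'(z)+\overline{\log(\phi_e^{\om'})'(\overline{z'})},\\
Lg(z,z')=\E\sum_e e^{t\Phi_e(z,z')/2}\,g\Big(\phi_e^\om(z),\overline{\phi_e^{\om'}(\overline{z'})}\Big).
\end{gather*}
Here one branch of the logarithm on $B^{|e|}\times U$ is used in both terms. By Lemma \ref{infl} and Koebe's theorem this branch has bounded oscillation on $B^{|e|}\times D$, so $\Phi_e=2\log w_e+O(1)$. In view of \eqref{loop}, $L$ is a locally bounded family of operators on $\mathcal A$. It is holomorphic in $(t,a,a',r)$ pointwise, hence in norm. Each $L$ is compact, because it factors through restriction to $K\times K^*$.

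Let now $a'=\bar a$ and let $t,r$ be real. Identify $D$ with the diagonal $z'=\bar z$. Independence, Koebe's theorem and \eqref{Sm} give $\|L^m\|\le Ce^{mP}$, and $L^m1\asymp e^{mP}$ on $D$. A locally uniform limit of Ces\`aro means of $e^{-mP}L^m1$ is therefore an eigenfunction $\rho$ for $e^P$, with $\rho\asymp1$ on $D$.

Let $g$ be another such eigenfunction and let $u$ be the real or imaginary part of $g/\rho$ on $D$. Then $u(z)$ is an average of the values $u(\phi_\tau^\om(z))$ over $\om$ and over words with $m$ loops. The weights in these averages are uniformly comparable for all $z\in K$. By \eqref{qm},
$$\operatorname{osc}_Ku\le(1-c)\operatorname{osc}_Ku+o(1)\qquad\text{as } m\to\infty .$$
So $g/\rho$ is constant on $K$, and then on $D$ by the eigenvalue equation. The diagonal is a set of uniqueness, so $g$ is a multiple of $\rho$. The bound on $\|L^m\|$ excludes Jordan blocks.

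Thus $e^P$ is a simple isolated eigenvalue. As $P$ is continuous, analytic perturbation theory shows that it is real analytic. Since $\partial_tP\le\log\vartheta<0$, the implicit function theorem applies to $\bar h$.
\end{proof}

\section{Second moments}\label{S5}

In this section and the next we put
$$t=\bar h(a,r),\qquad\alpha=2t-1 .$$
Then $S_m\asymp1$ and $\sum_{|e|=\ell}\bar w_e\asymp\ell^{-1-\alpha}$. We study the random variables
$$Z_{m,k}=\sum_{\#\tau=m,\ |\tau|\le k}w_\tau^t .$$

\begin{lem}\label{first}
There is $c>0$ such that $\E Z_{m,k}\ge c$ whenever $\frac mk\sum_{j=1}^kj^{-\alpha}\le c$.
\end{lem}

\begin{proof}
Bound $\min(|\tau|,k)$ by the sum of $\min(|e|,k)$ over the loops of $\tau$. This gives
$$k\sum_{\#\tau=m,\ |\tau|>k}\bar w_\tau\le Cm\sum_\ell\ell^{-1-\alpha}\min(\ell,k)\le Cm\sum_{j=1}^kj^{-\alpha}.$$
Now use $S_m\asymp1$.
\end{proof}

In the next two statements $\alpha$ ranges over a compact subinterval of $(0,1)$, on which the constants depend. The first takes the place of a local renewal theorem.

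\begin{lem}\label{ren}
The numbers $u(n)=\sum_{|\tau|=n}\bar w_\tau$ satisfy $u(n)\le C(1+n)^{\alpha-1}$.
\end{lem}

\begin{proof}
Let $n\ge1$ and $G(n)=u(0)+\dots+u(n)$. Consider the words with $n+1$ loops that begin with $\sigma e$, where $|\sigma|\le n<|e|$. The word determines $\sigma$ and $e$. Therefore $S_{n+1}\ge cG(n)n^{-\alpha}$, and so $G(n)\le Cn^\alpha$.

Writing $|\tau|$ as the sum of the lengths of its loops, we obtain
$$n\,u(n)\le C\sum_{i+\ell+j=n}u(i)\,\ell^{-\alpha}\,u(j),$$
where $i,j\ge0$ and $\ell\ge1$. Let $0<\ep<1/3$. The terms with $\ell>\ep n$ add up to at most $(\ep n)^{-\alpha}G(n)^2$. In the other terms $i$ or $j$ lies in $[n/3,n)$, so they add up to at most
$$C\,G(n)\,(\ep n)^{1-\alpha}\max_{n/3\le j<n}u(j).$$
Consequently
$$n^{1-\alpha}u(n)\le C\ep^{-\alpha}+C\ep^{1-\alpha}\max_{j<n}j^{1-\alpha}u(j).$$
Choose $\ep$ with $C\ep^{1-\alpha}\le1/2$ and use induction.
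\end{proof}

\begin{prop}\label{second}
Let $\Omega(k)=\sum_{n=1}^kn^{2\alpha-2}$. There are $c,C>0$ such that $\E Z_{m,k}^2\le C$ for all $m$ whenever $r^2\Omega(k)\le c$.
\end{prop}

\begin{proof}
Let $\tau,\tau'$ be independent random words with $m$ loops, each with law $\bar w_\tau/S_m$. Denote their expectation by $\mathbf E$, and put $V_n=\iota_n(\tau)\iota_n(\tau')$. By Lemma \ref{cov},
\begin{equation}\label{rep}
\E Z_{m,k}^2\le C\,\mathbf E\exp\big(Cr^2(V_1+\dots+V_k)\big).
\end{equation}

Condition on $\tau$ beginning with the loops of a word $\sigma$. A continuation $\sigma'$ then has probability at most $C\bar w_{\sigma'}$. Note that $\sum_{\ell\ge j}\ell^{-1-\alpha}\iota(\ell,j)\le Cj^{-1-\alpha}$. Decomposing $\sigma'$ at the loop that contains its $n$-th letter, and using Lemma \ref{ren}, we find for $n\ge1$ that
\begin{equation}\label{fut}
\mathbf E\big(\iota_{|\sigma|+n}(\tau)\mid\sigma\big)\le C\sum_{j=1}^nu(n-j)\,j^{-1-\alpha}\le Cn^{\alpha-1}.
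\end{equation}

Let $\mathcal G_n$ be generated by all loops of $\tau$ and $\tau'$ that begin at or before the $n$-th letter. Then $V_n$ is $\mathcal G_n$-measurable, and $\tau,\tau'$ are independent given $\mathcal G_n$. Consider the sequence $\mathbf E(\iota_j(\tau)\mid\mathcal G_n)$, $n\le j\le k$. Its part in the current loop has $\ell^2$-norm at most $4$. By \eqref{fut}, the rest has $\ell^2$-norm at most $C\Omega(k)^{1/2}$. The Cauchy--Schwarz inequality gives
$$\mathbf E(V_n+\dots+V_k\mid\mathcal G_n)\le C\Omega(k).$$
We finish with Khasminskii's argument. Summing over the last index first,
$$\frac1{p!}\mathbf E(V_1+\dots+V_k)^p\le\sum_{n_1\le\dots\le n_p\le k}\mathbf E(V_{n_1}\cdots V_{n_p})\le(C\Omega(k))^p .$$
Hence \eqref{rep} is bounded when $r^2\Omega(k)$ is small.
\end{proof}

The threshold enters here: $\Omega$ is bounded exactly when $t<3/4$. For later use, note that \eqref{rep} holds for every $\alpha$ and that $\sum_nV_n\le16m$. So in all cases
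\begin{equation}\label{crude}
\E Z_{m,k}^2\le Ce^{Cr^2m}.
\end{equation}

\section{Lower bounds for the dimension}\label{S6}

Moment bounds on a single time scale are enough to bound the dimension from below.

\begin{prop}\label{low}
Let $m,k\ge1$. Suppose that $\E Z_{n,k}\ge c_0$ and $\E Z_{n,k}^2\le C_0$ for $m\le n<2m$. Then, with $C$ depending on $c_0,C_0$ but not on $m,k$,
$$h(a,r)\ge\bar h(a,r)-C\,\frac{1+\log^+(k^\alpha/m)}m .$$
\end{prop}

\begin{proof}
Choose a finite set $\mathcal W$ of words with $m\le\#\tau<2m$ and $|\tau|\le k$ such that $\sum_{\mathcal W}\bar w_\tau\ge c_0m/2$. The variables
$$Y_j=\sum_{n=0}^{k-1}\sum_{\tau\in\mathcal W}w_\tau^t(\theta^{3kj+n}\om),\qquad j\ge1,$$
are i.i.d., with $\E Y_j\ge c_0km/2$ and $\E Y_j^2\le C_0(km)^2$. Call $j$ \emph{good} if $Y_j\ge c_0km/4$. By the Paley--Zygmund inequality this has probability at least $c$. Let $j_1<j_2<\dots$ be the good indices, and put $j_0=0$ and $g_l=j_l-j_{l-1}$. Almost surely
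\begin{equation}\label{lln}
\log g_q=o(q)\quad\text{and}\quad\sum_{l\le q}\log g_l\le Cq\ \text{ for large }q .
\end{equation}
Fix such an $\om$.

Independently for each $l$, choose $(n_l,\tau_l)\in\{0,\dots,k-1\}\times\mathcal W$ with probability
$$p_l=w_{\tau_l}^t(\theta^{3kj_l+n_l}\om)/Y_{j_l}.$$
Fix $i_*\in I$ and form the sequence $e_1\tau_1e_2\tau_2\cdots$. Here $e_l$ is the loop with first letter $i_*$ whose length is such that exactly $3kj_l+n_l$ letters precede $\tau_l$. Then $k\le|e_l|\le4kg_l$. Let $\nu$ be the law of the resulting point $x\in X_\om$, and put $\rho_q=e_1\tau_1\cdots e_q\tau_q$.

By \eqref{loop} we have $w_{e_l}^t\ge c(kg_l)^{-1-\alpha}$. With \eqref{qm} and \eqref{lln} this gives, for large $q$,
\begin{equation}\label{mass}
p_1\cdots p_q\le w_{\rho_q}^t\prod_{l\le q}\frac{Ck^\alpha g_l^{1+\alpha}}m\le w_{\rho_q}^te^{Aq},\qquad A=C+\log^+\frac{k^\alpha}m .
\end{equation}
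Moreover $w_{\rho_q}\le C\vartheta^{qm}$.

By Koebe's theorem, $\phi^\om_{\rho_q}(U)$ contains the disk $\D(x,cw_{\rho_q})$. By (P1), distinct strings of the same length have disjoint images of $U$. So every sequence coding a point of this disk begins with the letters of $\rho_q$. These letters determine $(n_l,\tau_l)$ for $l<q$. Indeed, the first and last non-zero letters in positions $(3kj_l,3kj_l+2k]$ mark the beginnings of $\tau_l$ and $e_{l+1}$. Hence
$$\nu\big(\D(x,cw_{\rho_q})\big)\le p_1\cdots p_{q-1}.$$
Since $\mathcal W$ is finite, \eqref{lln} implies $\log w_{\rho_{q+1}}/\log w_{\rho_q}\to1$. It follows from \eqref{mass} that the lower local dimension of $\nu$ at $x$ is at least $t-A/(m|\log\vartheta|)$. The mass distribution principle concludes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds for $h$ in Theorem \ref{main}]
Let first $m$ be large with $r^2m\le1$, and let $k$ be a sufficiently high fixed power of $m$. Lemma \ref{first} and \eqref{crude} allow us to apply Proposition \ref{low}, and we get $h\ge\bar h-Cm^{-1}\log m$. For $r=0$ let $m\to\infty$; this gives $h=\bar h$. For small $r>0$ it gives
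$$\bar h-h\le Cr^2\log(1/r),$$
which is one half of (c). By Proposition \ref{anal} we also know now that $\delta$ is real analytic and that $\bar h(a,r)=\delta(a)+O(r)$.

Next let $\delta(a_0)<1$ and let $(a,r)$ be close to $(a_0,0)$. For large $k$ take $m=\lfloor ck^\alpha\rfloor$ with $c$ small. Lemma \ref{first} and Propositions \ref{second} and \ref{low} show that
\begin{equation}\label{key}
r^2\Omega(k)\le c\quad\Longrightarrow\quad\bar h-h\le Ck^{-\alpha}.
\end{equation}
If $\delta(a_0)<3/4$, then $\Omega$ is bounded uniformly near $(a_0,0)$. For small $r$ we may let $k\to\infty$ in \eqref{key}, and (a) follows.

If $3/4<\delta=\delta(a_0)<1$, take $a=a_0$ and $k=\lfloor cr^{-2/(4\delta-3)}\rfloor$. Since $t=\delta+O(r)$, we have $k^{t-\delta}\to1$ as $r\to0$. Thus $\Omega(k)\le Ck^{4\delta-3}$, and for $c$ small \eqref{key} gives $\bar h-h\le Cr^{(4\delta-2)/(4\delta-3)}$.
\end{proof}

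\section{Fractional moments}\label{S7}

In this section $a=a_0$, $r>0$ is small, and the noise is effective at $a_0$. Put $\zeta_n=-D\delta(a_0)\xi_n$. These variables are bounded and centered. For small $s>0$, let $\E_s$ denote expectation when the law of each $\xi_n$ is multiplied by $1+s\zeta_n$. This tilt moves the annealed dimension down by at least a constant times $rs$.

\begin{lem}\label{tilt}
There is $c_1>0$ such that, for small $r,s>0$ and $t=\bar h(a_0,r)-c_1rs$,
$$\sum_\tau\E_sw_\tau^t\le\frac C{rs}.$$
\end{lem}

\begin{proof}
Let $v=\E(\zeta_1\xi_1)$, so that $D\delta(a_0)v=-\E\zeta_1^2<0$. We compare the tilt with the translation of $a_0$ by $rsv$. Let $\psi$ be a function on $B$ with second derivatives bounded by $M$. By Taylor's formula, both $\E_s\psi(a_0+r\xi_1)$ and $\E\psi(a_0+rsv+r\xi_1)$ are equal to
$$\E\psi(a_0+r\xi_1)+rs\,D\psi(a_0)v+O(Mr^2s).$$

Replace the tilted law by the translated one, one coordinate at a time. At the $n$-th step let $\psi(\la_n)$ be the average of $w_\tau^t$ over the other coordinates. Lemma \ref{infl} gives $M\le C\iota_n(\tau)\inf_B\psi$. The expectation therefore changes by a factor $1+O(r^2s\,\iota_n(\tau))$. Since $\sum_n\iota_n(\tau)\le4\#\tau$, the pressure $P_s$ of the tilted law satisfies
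$$P_s(t)\le P(t,a_0+rsv,r)+Cr^2s .$$
Differentiating $P(\delta(a),a,0)=0$ shows that the derivative of $P$ in the direction $v$ is negative at $(\delta(a_0),a_0,0)$. By Proposition \ref{anal} it is at most $-c$ nearby. Hence
$$P_s(t)\le Cc_1rs-crs+Cr^2s\le-crs/2$$
for small $c_1$ and $r$. Now sum \eqref{Sm} over $m$.
\end{proof}

\begin{prop}\label{up}
There is $\eta_0>0$ with the following property. Let $r$ be small, let $k_0$ be a large integer, and put $s=k_0^{-1/2}$ and $t=\bar h(a_0,r)-c_1rs$. If
$$\eta:=\frac1{r\sqrt{k_0}}\sum_{j=1}^{2k_0}j^{1-2t}\le\eta_0,$$
then $h(a_0,r)\le t$.
\end{prop}

\begin{proof}
Let $\tilde u(j)=\sum_{|\sigma|=j}\E_sw_\sigma^t$. Lemma \ref{tilt} gives $\sum_j\tilde u(j)\le C\sqrt{k_0}/r$. By averaging over $k\in[k_0,2k_0)$ we find such a $k$ with
\begin{equation}\label{choice}
\sum_{j<k}\tilde u(j)(k-j)^{1-2t}\le C\eta .
\end{equation}
In particular $k^{1-2t}\sum_{j<k}\tilde u(j)\le C\eta$.

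Call a word $\sigma e$ a \emph{piece} if $e$ is a loop and $|\sigma|<k\le|\sigma e|$. Every infinite sequence of loops splits uniquely into pieces. Let $H_q$ be the sum of $w_\tau^t$ over the words $\tau=\sigma_1e_1\cdots\sigma_qe_q$ made of $q$ pieces. By \eqref{qm}, the $t$-dimensional Hausdorff measure of $X_\om$ is at most $C\liminf_qH_q$. Fix $\gamma\in(0,1)$ with $2\gamma\delta(a_0)>1$. By Fatou's lemma it suffices to prove that $\E H_q^\gamma\to0$.

Let $n_l=|\sigma_1e_1\cdots\sigma_le_l|$ and $j_l=\lfloor n_l/k\rfloor$, so that $0=j_0<j_1<\dots<j_q$. Split $H_q=\sum_{\mathbf j}H_{\mathbf j}$ according to $\mathbf j=(j_1,\dots,j_q)$. For a given $\mathbf j$, all letters of $\sigma_1,\dots,\sigma_q$ have their positions in
$$T=\bigcup_{l=0}^{q-1}\big(j_lk,(j_l+2)k\big].$$
Put $\Delta=\prod_{n\in T}(1+s\zeta_n)$. The set $T$ contains at most $2kq$ integers, and $\E(1+s\zeta_n)^{-\gamma/(1-\gamma)}\le1+C/k$. H\"older's inequality gives
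\begin{equation}\label{hol}
\E H_{\mathbf j}^\gamma\le\big(\E\,\Delta H_{\mathbf j}\big)^\gamma\big(\E\,\Delta^{-\gamma/(1-\gamma)}\big)^{1-\gamma}\le C^q\big(\E\,\Delta H_{\mathbf j}\big)^\gamma .
\end{equation}

To estimate $\E\,\Delta H_{\mathbf j}$, factor each weight by \eqref{qm} and bound the loops $e_l$ by \eqref{loop}. The remaining factors $w_{\sigma_l}^t$ depend on disjoint sets of coordinates, all of which are tilted. Fix the starting position $n_{l-1}$ of the $l$-th piece and let $g=j_l-j_{l-1}$. The sum over this piece is at most
$$C\sum_{j<k}\tilde u(j)\sum_\ell\ell^{-2t},$$
where $\ell\ge k-j$ and $\lfloor(n_{l-1}+j+\ell)/k\rfloor=j_l$. If $g\le2$, the inner sum is at most $C(k-j)^{1-2t}$. If $g\ge3$, it has $k$ terms, each with $\ell\ge(g-2)k$. In both cases \eqref{choice} bounds the sum over the piece by $C\eta g^{-2t}$.

Sum over the pieces, starting with the last, and use \eqref{hol} and $H_q^\gamma\le\sum_{\mathbf j}H_{\mathbf j}^\gamma$. We obtain
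$$\E H_q^\gamma\le\Big(C\eta^\gamma\sum_{g\ge1}g^{-2t\gamma}\Big)^q .$$
The series is bounded uniformly for small $r$. So the right side tends to zero if $\eta_0$ is small.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\delta=\delta(a_0)$. In the choices below $k_0$ grows like a power of $1/r$, and $t=\delta+O(r)$, so $k_0^{t-\delta}\to1$.

If $3/4<\delta<1$, then $\eta\le Cr^{-1}k_0^{3/2-2\delta}$. Take $k_0=\lceil(A/r)^{2/(4\delta-3)}\rceil$ with $A$ a large constant. Then $\eta\le C/A\le\eta_0$, and Proposition \ref{up} gives
$$\bar h-h\ge c_1rk_0^{-1/2}\ge c\,r^{(4\delta-2)/(4\delta-3)}.$$
If $\delta\ge1$, fix $\ep>0$ and take $k_0=\lceil r^{-2-2\ep}\rceil$. Then $\eta\le Cr^\ep\log(1/r)$, so $\bar h-h\ge cr^{2+\ep}$ for small $r$. Together with Section \ref{S6}, this proves (b) and (c).
\end{proof}

\section{Rational and transcendental random systems}

\subsection{Julia sets}
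The Julia set of $(F_n)$ is the set of points having no neighborhood on which the $F_n$ are all defined and form a normal family. Let $f_\la$ be rational, or one of the maps of Theorem \ref{A}, with $f_\la(z)=z-b(\la)+O(1/z)$ at infinity.

\begin{lem}\label{jul}
Suppose that the inverse branches of $f_\la$ on $U$, all of them, form a parabolic system. Suppose also that the closure $A$ in $\C$ of $\bigcup_\la f_\la^{-1}(U)$ lies in $U$. Then the Julia set of $(F_n)$ has almost surely the dimension $h(a,r)$ of the system, and \eqref{ann} is its annealed dimension $\bar h(a,r)$.
\end{lem}

\begin{proof}
On the open set $\C\setminus A$ all compositions are defined and omit $U$. By Montel's theorem, orbits of Julia points avoid this set. Only countably many orbits hit $\infty$ or an essential singularity. Any other orbit $(z_n)$ of a Julia point stays in $A$, and so has an itinerary in $I\cup\{0\}$.

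This itinerary cannot end in zeros. If it did, Lemma \ref{orb} would exclude a bounded subsequence of $(z_n)$. But $z_n\to\infty$ forces $\Re z_{n+1}\le\Re z_n-c$ for large $n$, which is impossible in $U$.

Thus, up to a countable set, the Julia set lies in the union over $j\ge0$ of the sets $\phi_{0,\la_1}\circ\dots\circ\phi_{0,\la_j}(X_{\theta^j\om})$. Conversely, at points of this union the spherical derivatives of $F_n$ are unbounded. This proves the first claim.

Every inverse branch of $F_n$ corresponds to a string $0^j\tau$. By Lemma \ref{orb}, its spherical derivative at any fixed point of $U$ is comparable to $(1+j)^{-2}w_\tau(\theta^j\om)$. Since $\bar h>1/2$, the second claim follows.
\end{proof}

\subsection{Rational maps}

\begin{proof}[Proof of Theorem \ref{B}]
The Fatou set of $f=f_{a_0}$ is connected. So $\infty$ has one petal, and its basin is the whole Fatou set and contains all critical points. After a linear change of variable, $f(z)=z-1+O(1/z)$.

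For large $R$ the half-plane $\Pi=\{\Re z\le-R\}$ lies in the basin and contains all but finitely many postcritical points. Choose $R$ so that none lies on $\partial\Pi$. Join the remaining ones to $\Pi$ by disjoint arcs in the Fatou set, and thicken these arcs slightly. We obtain a closed set $\Gamma\subset\C$ in the basin whose interior contains the postcritical set, and such that $U=\C\setminus\Gamma$ is a Jordan domain in the sphere. After increasing $R$, it lies between two half-planes as required.

Since $\Gamma\setminus\Pi$ has compact closure in the basin, some iterate $f^N$ maps a Euclidean $\ep$-neighborhood of $\Gamma$ into $\Pi-\frac12$. For $\la_1,\dots,\la_N$ near $a_0$, the map $f_{\la_N}\circ\dots\circ f_{\la_1}$ sends this neighborhood into the interior of $\Pi$, and its critical values stay away from $\overline U$. Its inverse branches are therefore univalent on a fixed spherical neighborhood of $\overline U$, and they map $\overline U$ into $U\cup\{\infty\}$. One of them fixes $\infty$ and satisfies (P2). The finitely many others omit $\infty$ and satisfy (P1) and (P3). The hypothesis on $A$ holds as well.

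Apply Theorem \ref{main} and Lemma \ref{jul} to this family, with parameter in $\C^{dN}$ and noise $(\xi_1,\dots,\xi_N)$, and restrict to the centers $(a,\dots,a)$. Passing to the subsequence $(F_{Nn})$ does not change the Julia set. Nor does it change \eqref{ann}, since compositions of fewer than $N$ maps also have no critical values near $\overline U$.

It remains to check effectiveness. The dimension of $J(f_{\la_N}\circ\dots\circ f_{\la_1})$ is invariant under cyclic permutations of the parameters and equals $\delta$ on the diagonal. Its differential at $(a_0,\dots,a_0)$ thus sends $(\xi_1,\dots,\xi_N)$ to $\frac1N\sum_jD\delta(a_0)\xi_j$, which has positive variance when the original noise is effective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The first statement is part (a). Let $3/4\le\delta(a_0)<1$. We claim that $\delta>3/4$ at points arbitrarily close to $a_0$. By \eqref{Sm}, the function $a\mapsto P(3/4,a,0)$ is the uniform limit of the plurisubharmonic functions $\frac1m\log S_m$. If the claim failed, this function would have a local maximum equal to $0$ at $a_0$. It would then vanish near $a_0$, and $\delta$ would be constant there.

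As $\delta$ is analytic and non-constant, we can therefore find $a$ arbitrarily close to $a_0$ such that $3/4<\delta(a)<1$, $D\delta(a)\ne0$, and $(4\delta(a)-2)/(4\delta(a)-3)$ is not an integer. The noise is effective at $a$, and the same system can be centered at $a$. By (b), $r\mapsto\bar h(a,r)-h(a,r)$ vanishes at $0$ to a non-integer order, which no $C^\infty$ function does. Since $\bar h$ is analytic, $h$ is not $C^\infty$.
\end{proof}

\subsection{Conclusion}
We return to the two families of the Introduction.

\begin{proof}[Proof of Theorem \ref{A}]
\emph{The system.} Let $a>0$. In both families $|\Im f_a(z)|>|\Im z|$ for non-real $z$, and $f_a(z)-z$ is bounded outside any neighborhood of $[-1,1]$. The singular values are $-a\pm2i$ and $-a\pm i$ respectively. For large $R$ put
$$U=\{\Re z>-R,\ |\Im z|<1/2\}\cup\{\Re z>R\}.$$
Its closure in the sphere contains no singular value.

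Suppose that $z\in\C$ and $f_a(z)\in\overline U$. If $f_a(z)$ lies in the closed half-strip, then $|\Im z|<1/2$. Also $\Re z>-R$, because far points move to the left. Otherwise $\Re f_a(z)\ge R$ or $f_a(z)=\infty$, and then $z$ is close to $[-1,1]$ or $\Re z\ge R+a/2$. In all cases $z\in U$. By compactness and the expansion at infinity, the same holds for $f_b$ with $b$ near $a$, and the set $A$ of Lemma \ref{jul} lies in $U$.

The branch $\phi_0$ fixing $\infty$ satisfies (P2). In the first family the other branch is $\phi_1=-1/\phi_0$, and we put $\beta_1=1$. In the second family the branches are
$$\phi_k(z)=\frac1{\operatorname{arccot}(z+b)+k\pi},\qquad k\in\mathbb Z,$$
with $\operatorname{arccot}\infty=0$, and we put $\beta_k=k^{-2}$ for $k\neq0$. In both cases (P1) and (P3) follow. So Theorem \ref{main} and Lemma \ref{jul} apply. In particular $\delta$ is real analytic near $(0,\infty)$ and $\delta>1/2$.

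\emph{The range of $\delta$.} For real $x>-R$ the derivatives $\phi_i'(x)$, $i\in I\cup\{0\}$, are positive with sum $1$. In the first family this follows from $\phi_0+\phi_1=x+a$, and in the second from $\sum_k(y+k\pi)^{-2}=\sin^{-2}y$. Summing over loops gives a telescoping series:
$$\sum_e\phi_e'(x)=1-\lim_{\ell\to\infty}(\phi_0^\ell)'(x)\le1-c\qquad\text{on }K\cap\R .$$
Hence $P(1,a,0)<0$ and $\delta(a)<1$.

For $a\ge2$ the loop maps preserve $[-1,1]$. For $x\ge-1$ we have $\phi_0(x)\ge x+a$, $\phi_0'(x)\le1$ and $\phi_i'(x)\le\beta_i(x+a)^{-2}$, $i\in I$. So $\phi_e'\le4\beta_i(a\ell)^{-2}$ on $[-1,1]$, and $\delta(a)\to1/2$ as $a\to\infty$.

The map $f_0$ is odd. It has a cycle $\{\pm x_0\}$ such that $f_0$ maps $[x_0,\infty)$ increasingly onto $[-x_0,\infty)$, with $f_0(x)<x$ there. The first return map to $Y=[-x_0,x_0]$ is thus defined outside a countable set, and each of its branches maps onto $Y$. The inverse branches contract uniformly. Their compositions are univalent on $\{|\Im z|<1/2\}$, and so have bounded distortion on $Y$. The images of $Y$ under the $n$-fold compositions have total length $|Y|$, and their maximal length tends to zero.

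Given $t<1$, we can therefore select finitely many such contractions $\psi$, with disjoint images in the interior of $Y$, such that $\sum_\psi\min_Y|\psi'|^t>1$. These inverse branches persist for small $a>0$ and generate a subset of $J(f_a)$ of dimension at least $t$. Hence $\delta(a)\to1$ as $a\to0$.

\emph{Analyticity.} By these limits $\delta$ is nowhere locally constant, and the proof of Corollary \ref{Cor} gives the criterion.

Finally, choose $0<a_1<a_2$ with $\delta(a_1)>3/4>\delta(a_2)$ and $D\delta(a_1)\ne0$. Taking $z_*=0$ in \eqref{ann}, we see that $\bar h$ is analytic near $[a_1,a_2]\times\{0\}$. For each small $r>0$, the function $\bar h(\cdot,r)-h(\cdot,r)$ vanishes near $a_2$ by (a) and is positive at $a_1$ by (b). So $h(\cdot,r)$ is not real analytic on $[a_1,a_2]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AU} H. Akter and M. Urba\'nski, \emph{Real analyticity of Hausdorff dimension of Julia sets of parabolic polynomials $f_\lambda(z)=z(1-z-\lambda z^2)$}, Illinois J. Math. 55 (2011).
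\bibitem{Al} K. S. Alexander, \emph{The effect of disorder on polymer depinning transitions}, Comm. Math. Phys. 279 (2008), 117--146.
\bibitem{AZ} K. S. Alexander and N. Zygouras, \emph{Quenched and annealed critical points in polymer pinning models}, Comm. Math. Phys. 291 (2009); arXiv:0805.1708.
\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in probability and analysis}, Cambridge University Press, 2017.
\bibitem{BG} T. Bodineau and G. Giacomin, \emph{On the localization transition of random copolymers near selective interfaces}, J. Stat. Phys. 117 (2004), 801--818.
\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. 287 (2009); arXiv:0712.2515.
\bibitem{Ha} A. B. Harris, \emph{Effect of random defects on the critical behaviour of Ising models}, J. Phys. C 7 (1974).
\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Parabolic iterated function systems}, Ergodic Theory Dynam. Systems 20 (2000).
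\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance expanding random mappings, thermodynamical formalism, Gibbs measures and fractal geometry}, Lecture Notes in Math. 2036, Springer, 2011.
\bibitem{MUZ} V. Mayer, M. Urba\'nski and A. Zdunik, \emph{Real analyticity for random dynamics of transcendental functions}, arXiv:1603.05415.
\bibitem{Mu} S. Mukherjee, \emph{Parabolic arcs of the multicorns: real-analyticity of Hausdorff dimension, and singularities of $\mathrm{Per}_n(1)$ curves}, arXiv:1410.1180.
\bibitem{PS} T. Prellberg and J. Slawny, \emph{Maps of intervals with indifferent fixed points: thermodynamic formalism and phase transitions}, J. Stat. Phys. 66 (1992), 503--514.
\bibitem{Ru} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic Theory Dynam. Systems 2 (1982), 99--107.
\bibitem{Rug} H. H. Rugh, \emph{On the dimensions of conformal repellers. Randomness and parameter dependency}, Ann. of Math. 168 (2008).
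\bibitem{To1} F. L. Toninelli, \emph{A replica-coupling approach to disordered pinning models}, Comm. Math. Phys. 280 (2008).
\bibitem{To2} F. L. Toninelli, \emph{Coarse graining, fractional moments and the critical slope of random copolymers}, Electron. J. Probab. 14 (2009); arXiv:0806.0365.
\end{thebibliography}

\end{document}
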